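\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bel}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{All sharp integral forms of the John--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a formula for the Bellman function of an arbitrary non-negative Borel integral functional on $\BMO$ of an interval, and a criterion for its finiteness. Both follow from a description of the distributions of $\BMO$ functions and of the extreme ones among them. The formula extends to the Muckenhoupt and Gehring classes.
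\end{abstract}

\section{Introduction.}
This paper determines all integral inequalities of John--Nirenberg type for functions of one variable, together with their sharp constants. We start with the notation and the cases settled earlier.

Write $\av{\varphi}{J}$ for the mean of $\varphi$ over an interval $J$, and $|E|$ for the Lebesgue measure of $E$. For a bounded interval $I$ and $\eps>0$, put
\[
\BMO_\eps(I)=\big\{\varphi\in L^2(I)\,\big|\ \av{(\varphi-\av{\varphi}{J})^2}{J}\le\eps^2\text{ for every interval }J\subseteq I\big\}.
\]
The inequality of John and Nirenberg~\cite{JN} has the following sharp forms on this set.

\begin{known}[Integral form, \cite{SV1}]
If $\eps<1$, then $\av{\exp(\varphi-\av{\varphi}{I})}{I}\le e^{-\eps}/(1-\eps)$.
\end{known}
\begin{known}[Weak form, \cite{VV}]
If $\lambda\ge\eps$, then $|\{\varphi-\av{\varphi}{I}\ge\lambda\}|\le\frac12e^{1-\lambda/\eps}|I|$.
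\end{known}
\begin{known}[Symmetric integral form, \cite{D}]
The mean $\av{\exp|\varphi-\av{\varphi}{I}|}{I}$ is at most $e^\eps$ if $\eps\le\frac12$, and at most $e^{1-\eps}/(2-2\eps)$ if $\frac12\le\eps<1$.
\end{known}

These theorems and the $L^p$ estimates of~\cite{SV2} are instances of
\begin{equation}\label{JN}
\av{f(\varphi-\av{\varphi}{I})}{I}\le C,\qquad\varphi\in\BMO_\eps(I).
\end{equation}
For which cost functions $f$ does~\eqref{JN} hold, and what is the best $C$?

Two general results are available. By~\cite{SZ}, the Bellman function of the problem is the minimal locally concave function with boundary values $f$. This characterizes the function but does not compute it. The theory of~\cite{IOSVZ,ISVZ}, extended to other classes in~\cite{ISVZ2}, computes it by following the evolution of a foliation as $\eps$ grows. That algorithm needs $f\in C^2$, finitely many changes of monotonicity of $f''$, and growth conditions. So the weak and symmetric forms had to be treated individually. Both the smoothness restriction and the absence of a general formula are pointed out in~\cite{D}.

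We answer both questions for every Borel $f\ge0$. No foliations are used. We describe the distributions of the functions in $\BMO_\eps$ by linear inequalities and then find the extreme points. The rising sun lemma is used as in Klemes's rearrangement theorem~\cite{Kl}, and perturbations that preserve moments are a classical tool~\cite{KS}. Our results concern one variable and the quadratic norm; we do not address sharp constants on cubes.

\section{Main results and the Bellman setup.}
\begin{theorem}\label{Tcrit}
Let $f\colon\R\to[0,\infty)$ be a Borel function. Inequality~\eqref{JN} holds with a finite $C$ if and only if
\begin{equation}\label{crit}
f(t)\le\psi(t)^2e^{|t|/\eps},\quad t\in\R,\qquad\text{for some Lipschitz function }\psi\in L^2(\R).
\end{equation}
If, in addition, $f$ is upper semicontinuous, then the sharp constant is attained.
\end{theorem}

For example, let $f(k)=k^{-\theta}e^{k/\eps}$ at the positive integers and $f=0$ elsewhere. Then~\eqref{JN} holds exactly when $\theta>\frac23$. Thus convergence of $\int fe^{-|t|/\eps}$ is not sufficient, and convergence of $\sum_k e^{-|k|/\eps}\sup_{[k,k+1]}f$ is not necessary.

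We turn to the sharp constants. The lower and upper boundaries of $\Omega_\eps=\{x\in\R^2\mid x_1^2\le x_2\le x_1^2+\eps^2\}$ consist of the points $P(t)=(t,t^2)$ and $W(a)=(a,a^2+\eps^2)$. The \emph{barycenter} of a probability measure $\mu$ on $\R$ is $\int P\,d\mu$; other positive measures are normalized first. Let $K_x$ be the set of distributions with barycenter $x$ of functions in $\BMO_\eps(I)$. The Bellman function is
\begin{equation}\label{Bel}
\Bel_f(x)=\sup\big\{\av{f(\varphi)}{I}\,\big|\ \varphi\in\BMO_\eps(I),\ \av{\varphi}{I}=x_1,\ \av{\varphi^2}{I}=x_2\big\}=\sup_{\mu\in K_x}\int f\,d\mu .
\end{equation}
The best constant in~\eqref{JN} is the supremum of $\Bel_f(0,x_2)$ over $x_2\in[0,\eps^2]$.

Let $E\subset\R$ be a closed set with $\min E=s$. Its \emph{gaps} are the bounded components $(u,v)$ of its complement. Assume that all of them are shorter than $2\eps$, and put
\[
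\rho_E(t)=\exp\Big(-\frac{|E\cap[s,t]|}{\eps}\Big)\prod_{(u,v)\subset[s,t]}\frac{2\eps-(v-u)}{2\eps+(v-u)},\qquad t\in E.
\]
If $E$ is bounded and $w=\max E$, choose also a probability measure $\tau$ with barycenter $W(w+\eps)$ that consists of at most three atoms. Its leftmost atom must be $w$, and consecutive atoms must be at most $2\eps$ apart. One such measure is $\frac12(\delta_w+\delta_{w+2\eps})$. We call the measure $\sigma$ given by
\begin{equation}\label{stair}
\int f\,d\sigma=\frac1\eps\int_Ef\rho_E\,dt+\sum_{(u,v)}\frac{f(u)+f(v)}2\big(\rho_E(u)-\rho_E(v)\big)+\rho_E(w)\int f\,d\tau
\end{equation}
a \emph{right staircase with foot $s$}. The last term is omitted if $E$ is unbounded. The choice $E=[s,\infty)$ gives the distribution of the logarithmic optimizer of~\cite{SV1}. Left staircases are the reflections of right ones about $s$. Let $R_+(s)$ and $R_-(s)$ be the suprema of $\int f\,d\sigma$ over the right and the left staircases with foot $s$.

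Consider the following \emph{basic segments} in $\Omega_\eps$:
\begin{itemize}
\item the chords $[P(s),P(t)]$, $|t-s|\le2\eps$, with the values $f(s)$ and $f(t)$ at the endpoints;
\item the tangents $[P(s),W(s\pm\eps)]$, with the values $f(s)$ and $R_\pm(s)$ at the endpoints.
\end{itemize}
Interpolate linearly along each of them, with $0\cdot\infty=0$. Let $V(y)$ be the supremum of the values so obtained at $y$.

\begin{theorem}\label{Tform}
For every Borel $f\colon\R\to[0,\infty)$ and every $x\in\Omega_\eps$,
\begin{equation}\label{form}
\Bel_f(x)=\sup\big\{\gamma V(y)+(1-\gamma)V(z)\,\big|\ x=\gamma y+(1-\gamma)z,\ \gamma\in[0,1],\ [y,z]\subset\Omega_\eps\big\}.
\end{equation}
\end{theorem}

Both theorems rest on two statements that do not involve $f$.

\begin{theorem}\label{Tdist}
A probability measure $\mu$ with barycenter $x\in\Omega_\eps$ belongs to $K_x$ if and only if
\begin{align}
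\int(t-s)_+^2\,d\mu(t)&\le2\eps\int(t-s)_+\,d\mu(t)\qquad\text{for all }s\ge x_1-\eps,\label{right}\\
\int(s-t)_+^2\,d\mu(t)&\le2\eps\int(s-t)_+\,d\mu(t)\qquad\text{for all }s\le x_1+\eps.\label{left}
\end{align}
The set $K_x$ is weakly compact. If $[y,z]\subset\Omega_\eps$ and $\gamma\in[0,1]$, then $\gamma K_y+(1-\gamma)K_z\subset K_{\gamma y+(1-\gamma)z}$. In particular, $K_x$ is convex.
\end{theorem}

Inequalities~\eqref{right} and~\eqref{left} are one-sided relatives of the $L^1$ estimate in~\cite{SV2}. What matters here is that they are also sufficient.

A \emph{right arm at $s$} is either a right staircase with foot $s$ or a point mass $\delta_t$ with $0<t-s\le2\eps$. Left arms are defined symmetrically. A measure is \emph{elementary} if it is a convex combination
\begin{equation}\label{elem}
\alpha_-\lambda_-+\alpha_0\delta_s+\alpha_+\lambda_+,
\end{equation}
where $\lambda_-$ and $\lambda_+$ are a left and a right arm at the same point $s$.

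\begin{theorem}\label{Text}
Right and left staircases with foot $s$ belong to $K_{W(s+\eps)}$ and $K_{W(s-\eps)}$ respectively. A measure $\mu\in K_x$ is an extreme point of $K_x$ if and only if it is elementary.
\end{theorem}

In particular, every staircase is extreme, which is why arbitrary closed sets appear in the answer. The types of elementary measures correspond to the chords, tangents, angles, trolleybuses and multicups of~\cite{IOSVZ,ISVZ}.

By scaling, we take $\eps=1$ in all proofs and write $\Omega=\Omega_\eps$. The affine function
\[
h_a(y)=y_2-2ay_1+a^2-1=(y_1-a)^2+(y_2-y_1^2-1)
\]
vanishes on the tangent at $W(a)$ and is positive above $\Omega$. We abbreviate $h_a(t)=h_a(P(t))=(t-a)^2-1$.

\begin{proof}[Proof of Theorem~\ref{Tform} based on Theorems~\ref{Tdist} and~\ref{Text}]
Mixing first along basic segments and then along $[y,z]$, we obtain the inequality $\ge$ in~\eqref{form}.

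Choquet's theorem~\cite{Ph} says that each point of a metrizable compact convex subset of a locally convex space is an average of extreme points with respect to a probability measure. For $K_x$, this is an identity for integrals of bounded continuous functions, hence of all non-negative Borel functions. So it suffices to bound $\int f\,d\mu$ for $\mu\in K_x$ of the form~\eqref{elem}. If $\alpha_-\alpha_+=0$, the integral is at most $V(x)$.

Let $\alpha_\pm>0$. For $\theta\in[0,1]$, let $y_\theta$ and $z_\theta$ be the barycenters of
\[
\alpha_-\lambda_-+\theta\alpha_0\delta_s\qquad\text{and}\qquad(1-\theta)\alpha_0\delta_s+\alpha_+\lambda_+ .
\]
The means of $f$ with respect to these measures are at most $V(y_\theta)$ and $V(z_\theta)$. It remains to find $\theta$ with $[y_\theta,z_\theta]\subset\Omega$.

We claim that $[x,z_0]\subset\Omega$. If $\int h_{x_1}d\lambda_-\ge0$, then $h_{x_1}\le0$ at $x$ and at $z_0$. Otherwise $\lambda_-=\delta_t$ with $t>x_1-1$, and~\eqref{right} at the point $t$ gives $h_{t+1}\le0$ at $x$ and at $z_0$. This proves the claim. Symmetrically, $[y_1,x]\subset\Omega$. Hence the sets $\{\theta\mid[y_\theta,x]\not\subset\Omega\}$ and $\{\theta\mid[x,z_\theta]\not\subset\Omega\}$ are proper open subsets of $[0,1]$. They are disjoint, since the region above $\Omega$ is convex and does not contain $x$. Therefore they do not cover $[0,1]$.
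\end{proof}

Theorem~\ref{Tdist} is proved in Section~\ref{Sdist}, Theorem~\ref{Text} in Sections~\ref{Sstair} and~\ref{Sext}, and Theorem~\ref{Tcrit} in Section~\ref{Sfin}. Section~\ref{Sgen} extends~\eqref{form} to other domains.

\section{Distributions of $\BMO$ functions.}\label{Sdist}
For a measure $\mu$, put $p(s)=\int(t-s)_+d\mu$, $N(s)=\int(t-s)_+^2d\mu$, and
\[
D_+(s)=N(s)-2p(s)=\int_{t>s}h_{s+1}\,d\mu,\qquad D_-(s)=\int_{t<s}h_{s-1}\,d\mu .
\]
A superscript will indicate the measure when needed. Conditions~\eqref{right} and~\eqref{left} say that $D_+\le0$ on $[x_1-1,\infty)$ and $D_-\le0$ on $(-\infty,x_1+1]$. We have $N'=-2p$ and
\begin{equation}\label{der}
\tfrac12D_+'(s+0)=\mu((s,\infty))-p(s),\qquad\tfrac12D_+'(s-0)=\mu([s,\infty))-p(s).
\end{equation}
On an open interval that has no mass, but has some mass to its right, $D_+$ is a strictly convex quadratic polynomial.

\subsection{Necessity.}
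Let $\mu$ be the distribution of $\varphi\in\BMO_1(I)$, and let $a\ge x_1$. The rising sun lemma (see~\cite{Kl}) provides disjoint subintervals of $I$, on each of which $\varphi$ has mean $a$, such that $\varphi\le a$ almost everywhere outside their union $G$. The $\BMO$ condition gives $\int_Gh_a(\varphi)\le0$. Moreover, $h_a(\varphi)\le0$ on $\{\varphi>a-1\}\setminus G$, and $h_a(\varphi)\ge0$ on $G\setminus\{\varphi>a-1\}$. So $D_+(a-1)\le0$. The proof of~\eqref{left} is symmetric.

\subsection{Sufficiency.}
Let $\varphi$ be the non-decreasing function on $(0,1)$ with distribution $\mu$. Its variance on $(0,1)$ is at most $1$. We check the same for every subinterval $J$.

First let $J=(\theta,1)$, $\theta>0$, and $s=\varphi(\theta)$. If $s\ge x_1-1$, put $d=\av{\varphi-s}{J}$. By~\eqref{right}, the variance on $J$ is at most $2d-d^2\le1$. If $s<x_1-1$, then $h_{x_1}(\varphi)>0$ outside $J$. Hence $\int_Jh_{x_1}(\varphi)\le0$, with the same conclusion. The intervals $(0,\theta)$ are treated symmetrically.

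Now let $J=(\theta_1,\theta_2)$, $0<\theta_1<\theta_2<1$, and $a=\av{\varphi}{J}$. By symmetry, assume $a\ge x_1$. By continuity, there is $J'=(\theta,1)\supset J$ with mean $a$. The product $(\varphi-\varphi(\theta_1))(\varphi-\varphi(\theta_2))$ is non-positive on $J$ and non-negative on $J'\setminus J$, so its mean over $J$ does not exceed its mean over $J'$. Since the means of $\varphi$ agree, the variance on $J$ does not exceed that on $J'$.

\subsection{Compactness and mixing.}
By~\eqref{right}, $N'\le-N$ on $[x_1,\infty)$, and so $N(s)\le e^{x_1-s}$ there. Together with the symmetric bound, this makes $t^2$ uniformly integrable over $K_x$. Thus $K_x$ is tight and its defining conditions pass to weak limits. The same holds for the union of the sets $K_x$ with a fixed $x_1$.

Both $D_+(a-1)$ and $D_-(a+1)$ are at most $h_a(x)$, and $\{a\mid h_a(x)\le0\}$ is an interval containing $x_1$. Hence, for any $b$ with $h_b(x)\le0$, conditions~\eqref{right} and~\eqref{left} are equivalent to
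\begin{equation}\label{anyb}
D_+\le0\text{ on }[b-1,\infty),\qquad D_-\le0\text{ on }(-\infty,b+1].
\end{equation}
Every segment in $\Omega$ lies in some half-plane $\{h_b\le0\}$, and~\eqref{anyb} is linear in $\mu$. This gives the mixing property and completes the proof of Theorem~\ref{Tdist}.

\subsection{The symmetric form.}
\begin{corollary}
A probability measure $\nu$ on $[0,\infty)$ is the distribution of $|\varphi-\av{\varphi}{I}|$ for some $\varphi\in\BMO_\eps(I)$ if and only if $\int t^2d\nu\le\eps^2$ and the inequality in~\eqref{right} holds for $\nu$ and all $s\ge0$.
\end{corollary}
\begin{proof}
For necessity, apply~\eqref{anyb} with $b=0$ to $|\varphi-\av{\varphi}{I}|\in\BMO_1(I)$. Conversely, the hypotheses imply~\eqref{anyb} with $b=0$, because $D_+$ is convex on $[-1,0]$ and the condition on $D_-$ is trivial. It remains to mix $\nu$ with its reflection in equal proportions.
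\end{proof}

As an illustration, we recover the theorem of~\cite{D}. Keep $\eps=1$, and let $f\in C^3[0,\infty)$ satisfy $f',f'''\ge0$. Since $\int h_1d\nu\le0$, the measure $\nu$ has the same barycenter as some
\[
\nu_0=(1-\alpha)\delta_s+\alpha e^{s-t}\chi_{\{t>s\}}\,dt,\qquad s\ge0 .
\]
The bound on the second moment reads $\alpha\le(1-s)/2$. We have $N^\nu\le N^{\nu_0}$: on $[0,s]$ because the moments agree, and on $[s,\infty)$ because $N'\le-N$. Taylor's formula gives $\int f\,d\nu\le\int f\,d\nu_0$. All these measures $\nu_0$ satisfy the conditions of the corollary. After rescaling,
\[
\sup_{\varphi\in\BMO_\eps(I)}\av{f(|\varphi-\av{\varphi}{I}|)}{I}=\sup_{0\le s\le\eps}\Big(\frac{\eps+s}{2\eps}f(s)+\frac{\eps-s}{2\eps}\int_0^\infty f(s+\eps t)e^{-t}dt\Big).
\]
For $f(t)=e^t$ and $\eps<1$, the maximum is at $s=\min(\eps,1-\eps)$, which yields the constants of~\cite{D}.

\section{Staircases.}\label{Sstair}
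Let $T_s$ be the set of probability measures on $[s,\infty)$ with $p(s)=1$, $D_+(s)=0$, and $D_+\le0$ on $[s,\infty)$. For such measures~\eqref{left} is trivial. So $T_s$ consists precisely of the elements of $K_{W(s+1)}$ carried by $[s,\infty)$. In particular, an extreme point of $T_s$ is extreme in $K_{W(s+1)}$.

\begin{lemma}\label{Lstair}
A right staircase with foot $s$ belongs to $T_s$. It satisfies $p=\rho_E$ and $D_+=0$ on $E$.
\end{lemma}
\begin{proof}
Extend $\rho_E$ affinely to the gaps. If $E$ is bounded, extend it to $r>w$ by $\rho_E(w)\int(t-r)_+d\tau(t)$. The resulting function $\rho$ is locally Lipschitz on $[s,\infty)$, tends to zero at infinity, and satisfies $\rho'=-\rho$ almost everywhere on $E$. On a gap,
\[
\rho(u)-\rho(v)=(v-u)\frac{\rho(u)+\rho(v)}2=\int_u^v\rho .
\]
By~\eqref{stair}, it follows that $\sigma$ has mass one and $\sigma((r,\infty))=-\rho'(r)$ for almost all $r>s$. Thus $p=\rho$. It also follows that $\int_r^\infty\rho=\rho(r)$ for $r\in E$, that is, $D_+=0$ on $E$. Further, $D_+\le0$ at the atoms of $\tau$, since consecutive ones are at most $2$ apart. Convexity on the intervals without mass gives $D_+\le0$ on $[s,\infty)$.
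\end{proof}

For the converse, consider any measure with $D_+(u)=D_+(v)=0$ and no mass in $(u,v)$, and put $\ell=v-u$. Then $p$ is affine on $[u,v]$, so $N(u)-N(v)=\ell(p(u)+p(v))$. Since $N=2p$ at both ends,
\begin{equation}\label{trap}
(2+\ell)N(v)=(2-\ell)N(u).
\end{equation}

\begin{lemma}\label{Luniq}
Let $\sigma\in T_s$, and let $E$ be a closed set with $\min E=s$ whose gaps are shorter than $2$ and have no mass. If $D_+=0$ on $E$, then $p=\rho_E$ on $E$.
\end{lemma}
\begin{proof}
We have $N(s)=2$ and $N'=-N$ on $E$. Integrating $(\log N)'$ and using~\eqref{trap} on the gaps, we get $N=2\rho_E$ at the points of $E$ where $N>0$. A first zero of $N$ in $E$ cannot be the right end of a gap, by~\eqref{trap}. Nor can it be a limit of smaller points of $E$, since $\rho_E$ is bounded away from zero on bounded sets. So $N>0$ on $E$, and $p=N/2=\rho_E$ there.
\end{proof}

\section{Extreme points.}\label{Sext}
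\subsection{Detaching a tail.}
\begin{lemma}\label{Ltail}
Let $\mu\in K_x$, $s\ge x_1-1$, and $D_+(s)=0<p(s)$. Then $\mu=\nu+p(s)\sigma$, where $\sigma\in T_s$ and $\nu\ge0$ is carried by $(-\infty,s]$. Moreover:
\begin{enumerate}
\item if $s=x_1-1$, then $\mu=\sigma$;
\item if $s>x_1-1$, then $D_-(r)<0$ whenever $s<r\le x_1+1$;
\item if $\mu$ is extreme in $K_x$, then $\sigma$ is extreme in $T_s$.
\end{enumerate}
\end{lemma}
We call $\sigma$ the \emph{right tail} of $\mu$ at $s$. Left tails are defined symmetrically.
\begin{proof}
If $s=x_1-1$, then $0=D_+(s)=h_{x_1}(x)-\int_{t<s}h_{x_1}d\mu$. Hence there is no mass to the left of $s$, and $\mu\in T_s$.

Let $s>x_1-1$. Then $s$ is a local maximum of $D_+$, and~\eqref{der} gives $\mu((s,\infty))\le p(s)\le\mu([s,\infty))$. Add to $\mu|_{(s,\infty)}$ the part of the atom at $s$ that makes the total mass equal to $p(s)$. This defines $p(s)\sigma$, and clearly $\sigma\in T_s$.

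We show that $\mu'=\nu+p(s)\sigma'$ lies in $K_x$ for every $\sigma'\in T_s$; this implies the third assertion. The barycenter is unchanged, and so are $D_\pm$ on $(-\infty,s]$. On $[s,\infty)$ we have $D_+^{\mu'}=p(s)D_+^{\sigma'}\le0$. Finally, let $s<r\le x_1+1$. Since $r-s<2$,
\[
D_-^{\mu'}(r)\le q(r):=\int h_{r-1}\,d\nu .
\]
The function $q$ is convex, $q(s)=D_-^\mu(s)\le0$, and $q(x_1+1)=h_{x_1}(x)-p(s)(s+1-x_1)^2<0$. So $q(r)<0$, which also proves the second assertion.
\end{proof}

\subsection{The part between the tails.}
For $\mu\in K_x$, let $Z_+=\{s>x_1-1\mid D_+(s)=0<p(s)\}$, and define $Z_-\subset(-\infty,x_1+1)$ symmetrically.

\begin{lemma}\label{Lthree}
Let $\mu$ be extreme in $K_x$. Suppose that $Z_+$ does not accumulate at $x_1-1$ and $Z_-$ does not accumulate at $x_1+1$. Then $\mu$ is a combination, with positive coefficients, of at most three measures. If $Z_+\ne\varnothing$, two of them are the point mass and the right tail at $\min Z_+$. If $Z_-\ne\varnothing$, two of them are the point mass and the left tail at $\max Z_-$. All the others are point masses.
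\end{lemma}
\begin{proof}
We may assume that the support $S$ of $\mu$ is not a single point. Put $s_+=\min Z_+$, or $s_+=\sup S$ if $Z_+$ is empty. Define $s_-$ symmetrically. By Lemma~\ref{Ltail}, $\inf S\le s_-\le s_+\le\sup S$.

Suppose that $s_-=s_+=s$. Then $|x_1-s|<1$, and $\mu$ is the sum of one or two tails and a multiple of $\delta_s$. The tails have total mass
\[
\tfrac12\int(t-s)^2d\mu\le\tfrac12\big(1+(x_1-s)^2\big)<1,
\]
so the coefficient of $\delta_s$ is positive, as required.

Let now $s_-<s_+$. At the points of $(s_-,s_+)$, the inequalities~\eqref{right} and~\eqref{left} are strict wherever they are imposed. Suppose that this interval contains four points of $S$. Then some non-zero linear combination $\eta$ of the restrictions of $\mu$ to their small neighborhoods annihilates $1,t,t^2$. The functions $D_\pm^\eta$ are continuous and compactly supported in $(s_-,s_+)$. Hence $\mu\pm c\eta\in K_x$ for small $c$, a contradiction. Therefore $s_\pm$ are finite, and $\mu$ is a positive combination of its tails at $s_\pm$, when these exist, and finitely many point masses in $[s_-,s_+]$.

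Consider the zeros of $D_+$ on $[x_1-1,s_+]$. One of them is $s_+$. Just to its left, $D_+$ is strictly convex and non-positive, so $D_+'(s_+-0)>0$. By~\eqref{der}, $\delta_{s_+}$ occurs in the combination with a positive coefficient. The same holds for $\delta_{s_-}$.

The only other possible zero is $x_1-1$. If it is a zero, then $\mu\in T_{x_1-1}$ and hence $Z_-=\varnothing$. So $S$ is finite to the left of $s_+$, and strict convexity gives $D_+'(x_1-1+0)<0$.

Suppose that the combination has at least four terms. Then a non-zero linear combination $\eta$ of these terms annihilates $1,t,t^2$. On $[s_+,\infty)$, the function $D_+^\eta$ is a multiple of $D_+^\mu$. On $[x_1-1,s_+]$, it is Lipschitz and vanishes at the zeros of $D_+^\mu$, which we have shown to be simple. Thus $|D_+^\eta|\le C|D_+^\mu|$ on $[x_1-1,\infty)$, and similarly for $D_-$. Again $\mu\pm c\eta\in K_x$ for small $c$, a contradiction.
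\end{proof}

We also note that the support of any $\mu\in K_x$ has no gap longer than $2$. Indeed, if a gap contained $[a-1,a+1]$, both $D_+(a-1)$ and $D_-(a+1)$ would be positive.

\subsection{Extreme points are elementary.}
We first show that an extreme point $\sigma$ of $T_s$ is a staircase. Let $E=\{t\ge s\mid D_+(t)=0<p(t)\}$. For $u\in E$, let $\sigma_u$ be the right tail of $\sigma$ at $u$; it is extreme by Lemma~\ref{Ltail}.

Suppose that $u$ is isolated in $E$ from the right. Lemma~\ref{Lthree} applies to $\sigma_u$, with $Z_+=E\cap(u,\infty)$ and $Z_-=\varnothing$. In particular, $\sigma_u$ has no mass immediately to the right of $u$. By strict convexity and~\eqref{der}, it has an atom at $u$. There are two possibilities.
\begin{itemize}
\item The point $u$ has a successor $v$ in $E$. Then the three terms of $\sigma_u$ are $\delta_u$, $\delta_v$, $\sigma_v$. So $(u,v)$ has no mass, and $v-u<2$ by~\eqref{trap}.
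\item The point $u$ is the largest in $E$. Then $\sigma_u$ consists of at most three atoms, and it is an admissible choice of $\tau$ in~\eqref{stair}.
\end{itemize}
Lemma~\ref{Luniq}, applied to the closed sets $E\cap[s,t]$ with $t\in E$, gives $p=\rho_E$ on $E$. If $E$ is bounded, this implies $p(\sup E)>0$, so $\sup E\in E$. Thus $E$ is closed. The function $p$ determines $\sigma$, and it coincides with the corresponding function of the staircase built from $E$ and $\tau$. So $\sigma$ is that staircase.

Now let $\mu$ be extreme in $K_x$. If $Z_+$ accumulates at $x_1-1$, then $\mu\in T_{x_1-1}$ by Lemma~\ref{Ltail}, and $\mu$ is a staircase. The case of $Z_-$ is symmetric. Otherwise Lemma~\ref{Lthree} applies. The tails in it are extreme, hence are staircases. Since the support has no gap longer than $2$, the measure $\mu$ has the form~\eqref{elem}.

\subsection{Elementary measures are extreme.}
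Let $\mu\in K_x$ have the form~\eqref{elem}, and let $\mu=\frac12(\mu'+\mu'')$ with $\mu',\mu''\in K_x$. We claim that $\mu'$ is a multiple of $\lambda_+$ on $(s,\infty)$.

This is clear unless $\lambda_+$ is a staircase, $\alpha_+>0$, and $\mu'((s,\infty))>0$. In that case $s\ge x_1-1$, so $D_+^{\mu'}$ and $D_+^{\mu''}$ are non-positive on $E$. Their sum vanishes on $E$, hence each of them does. By Lemma~\ref{Luniq}, the right tail of $\mu'$ at $s$ has the same function $p$ as $\lambda_+$ on $E$ and on its gaps. If $E$ is bounded, the tail at $w$ is carried by the atoms of $\tau$ and has the same barycenter, so it equals $\tau$. The claim follows.

By symmetry, $\mu'$ is a linear combination of $\lambda_-$, $\delta_s$, $\lambda_+$. The vectors formed by the integrals of $1$, $t-s$, $(t-s)^2$ against these measures have the signs $(+,-,+)$, $(+,0,0)$, $(+,+,+)$. They are therefore linearly independent, and $\mu'=\mu$. Theorem~\ref{Text} is proved.

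\section{Finiteness of $\Bel_f$ and optimizers.}\label{Sfin}
Here we prove Theorem~\ref{Tcrit}. The form of~\eqref{crit} is dictated by the cubic term in
\begin{equation}\label{cubic}
\log\frac{2+\ell}{2-\ell}\ge\ell+\frac{\ell^3}{12}\quad(0\le\ell<2),\qquad\log\frac{2+\ell}{2-\ell}\le\ell+\frac{\ell^3}{9}\quad(0\le\ell\le1).
\end{equation}

\subsection{Sufficiency of~\eqref{crit}.}
Let $L>0$ be a Lipschitz constant of $\psi$. On an interval $J$ of length $\ell$, put $M=\sup_J|\psi|$. Then $|\psi|\ge M/2$ on a subinterval of length $\min(\ell,M/2L)$. Hence
\begin{equation}\label{lip}
\ell M^2\le4\int_J\psi^2+4\ell\Big(L\int_J\psi^2\Big)^{2/3}.
\end{equation}
In particular, $\psi$ tends to zero at infinity.

Let $\sigma$ be a right staircase with foot $s$ and gaps $(u_j,v_j)$ of lengths $\ell_j$. Let $S_j$ be the sum of $\ell_i^3$ over the gaps to the left of $u_j$. By~\eqref{cubic}, $\rho_E(t)\le e^{s-t}$ on $E$, and $\rho_E(u_j)\le e^{s-u_j-S_j/12}$. The intervals $(S_j,S_j+\ell_j^3)$ are disjoint and shorter than $8$, so
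\[
\sum_j\ell_j^3e^{-S_j/4}\le e^2\int_0^\infty e^{-S/4}\,dS=4e^2 .
\]
Let $T\ge2$ and $A_T=\int_{T-2}^\infty\psi^2$. A gap with $v_j>T$ contributes at most $e^{s+2}e^{-S_j/12}\ell_j\sup_{(u_j,v_j)}\psi^2$ to~\eqref{stair}. Summing with the help of~\eqref{lip} and H\"older's inequality, and adding the other two terms of~\eqref{stair}, we obtain
\[
\int_{t>T}f\,d\sigma\le C_0e^s\Big(A_T+(LA_T)^{2/3}+\sup_{t>T}\psi(t)^2\Big)
\]
with an absolute constant $C_0$. The right-hand side tends to zero as $T\to\infty$. Left staircases obey the symmetric bound.

For a measure~\eqref{elem} with barycenter $x$ we have $|s-x_1|\le2$, so only its staircases have mass outside $[x_1-4,x_1+4]$. By Theorem~\ref{Text} and Choquet's theorem,
\begin{equation}\label{ui}
\lim_{T\to\infty}\ \sup_{x_2}\ \sup_{\mu\in K_{(x_1,x_2)}}\int_{|t|>T}f\,d\mu=0\qquad\text{for each }x_1 .
\end{equation}
Since $f$ is locally bounded, $\Bel_f$ is finite everywhere and~\eqref{JN} holds.

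\subsection{Necessity of~\eqref{crit}.}
Assume~\eqref{JN}. Right staircases with foot $-1$ have mean zero, so $\int f\,d\sigma\le C$ for all of them. Put $r(t)=(f(t)e^{-t})^{1/2}$ for $t\ge0$. The choice $E=[-1,t]$, $\tau=\frac12(\delta_t+\delta_{t+2})$ shows that $r$ is bounded. Multiplying $f$ by a constant, we may assume that $r\le1$. The function
\[
\psi_+(y)=\sup_{t\ge0}\big(r(t)-|y-t|\big)_+
\]
is $1$-Lipschitz and majorizes $r$ on $[0,\infty)$.

Apply the Vitali covering lemma to the intervals $J_t=[t-r(t),t+r(t)]$ with $r(t)>0$. It gives disjoint intervals $J_{t_k}$ of radii $r_k$ such that each $J_t$ lies in some $5J_{t_k}$ with $r(t)\le2r_k$. Therefore $\int\psi_+^2\le40\sum r_k^3$.

Take any finite set of indices with $A=\sum r_k^3\ge1$, and put
\[
\ell_k=A^{-1/3}r_k,\qquad E=[-1,\infty)\setminus\bigcup_k(t_k,t_k+\ell_k).
\]
Since $\sum\ell_k^3=1$, estimate~\eqref{cubic} gives $\rho_E(t)\ge e^{-t-2}$. The staircase has an atom of mass at least $\ell_k\rho_E(t_k)/3$ at $t_k$. Hence
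\[
C\ge\frac1{3e^2}\sum_k\ell_kr_k^2=\frac{A^{2/3}}{3e^2}.
\]
So the full series $\sum r_k^3$ converges, and $\psi_+\in L^2$. Construct $\psi_-$ for $t\le0$ in the same way. Then $\psi=\psi_++\psi_-$ satisfies~\eqref{crit}.

\subsection{Optimizers.}
Let $f$ be upper semicontinuous and satisfy~\eqref{crit}. By~\eqref{ui}, the functional $\mu\mapsto\int f\,d\mu$ is upper semicontinuous on the compact sets $K_x$ and $\bigcup_{x_2}K_{(0,x_2)}$. So both the supremum in~\eqref{Bel} and the sharp constant in~\eqref{JN} are attained. By Choquet's theorem and Section~\ref{Sdist}, the optimizer can be taken monotone, with an elementary distribution. Theorem~\ref{Tcrit} is proved.

\section{Other domains.}\label{Sgen}
Let $U_0,U_1\subset\R^2$ be unbounded open strictly convex sets with $\overline{U_1}\subset U_0$ and $\partial U_1\in C^1$. Put $\Omega=\overline{U_0}\setminus U_1$, and parametrize $\partial U_0$ by $P(t)$ and $\partial U_1$ by $W(a)$. We assume that the tangent at $W(a)$ meets $\partial U_0$ at two points $P(a^-)$ and $P(a^+)$, $a^-<a^+$, and that $a\mapsto a^\pm$ are increasing homeomorphisms of $\R$. The domains of the Muckenhoupt classes $A_p$, $1<p\le\infty$, and of the Gehring classes are of this kind.

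Right arms at $s=a^-$ are now defined inductively. They are the point masses $\delta_t$ with $s<t\le a^+$, and the \emph{finite staircases}. A finite staircase is a convex combination, with barycenter $W(a)$, of $\delta_s$, $\delta_t$ and a right arm at $t$, where $s<t\le a^+$. Left arms are symmetric. Define $R_\pm$ using finite staircases. Then define $V$ as before, from the chords that lie in $\Omega$ and the tangents $[P(a^\mp),W(a)]$.

\begin{theorem}\label{Tgen}
For any $f\colon\R\to[0,\infty)$, the right-hand side of~\eqref{form} is the minimal function $B\colon\Omega\to[0,\infty]$ that is concave on every segment in $\Omega$ and satisfies $B(P(t))\ge f(t)$.
\end{theorem}

By the main theorem of~\cite{SZ}, for the classes named above and Borel $f$, this minimal function is the Bellman function. The same holds for $\BMO$, so Theorem~\ref{Tform} remains true if only finite sets $E$ are used.

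\begin{proof}
Let $B$ be any function with the two stated properties. In the definition of a finite staircase, the barycenter of the last two terms lies both on a basic segment and on the tangent at $W(a)$. By induction, $B(W(a))\ge\int f\,d\sigma$. Hence $B$ majorizes $V$, and therefore the right-hand side of~\eqref{form}.

For the converse, let $h_a$ be an affine function that vanishes on the tangent at $W(a)$ and is positive on $U_1$. We use three elementary geometric facts.
\begin{itemize}
\item[(a)] Every segment in $\Omega$ lies in some half-plane $\{h_b\le0\}$.
\item[(b)] For $y\in\Omega$, the set $\{a\mid h_a(y)\le0\}$ is a compact interval, and $h_a(y)<0$ in its interior.
\item[(c)] If $y\in[P(a^-),P(a^+)]$, this interval extends to the right of $a$ only if $y$ comes strictly after $W(a)$, and to the left of $a$ only if $y$ comes strictly before $W(a)$.
\end{itemize}
Given $x$, choose $b$ with $h_b(x)\le0$. Let $F_x$ be the set of finitely supported probability measures with barycenter $x$ such that
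\[
d_+(a):=\int_{t>a^-}h_a(P(t))\,d\mu\le0\quad(a\ge b),\qquad d_-(a):=\int_{t<a^+}h_a(P(t))\,d\mu\le0\quad(a\le b).
\]
Since $d_\pm(a)\le h_a(x)$, fact~(b) shows that $F_x$ does not depend on $b$. By~(a), the function $x\mapsto\sup_{F_x}\int f\,d\mu$ has the two stated properties. So it suffices to bound it by the right-hand side of~\eqref{form}.

For measures carried by a fixed finite set $S$, fact~(b) shows that it is enough to require $d_+(a)\le0$ for $a>b$ with $a^-\in S$, and symmetrically for $d_-$. These measures thus form a polytope. Let $\mu$ be a vertex of it. We show that $\mu$ is elementary.

Call $a>b$ \emph{active} if $d_+(a)=0<\mu((a^-,\infty))$, and put $s=a^-$. Apply~(c) to the constraints near $a$. The barycenter of $\mu|_{(s,\infty)}$ comes strictly after $W(a)$, and that of $\mu|_{[s,\infty)}$ comes strictly before it. So $\mu=\nu+\alpha\sigma$, where $\nu$ is carried by $(-\infty,s]$, the tail $\sigma\in F_{W(a)}$ is carried by $[s,\infty)$, and both have an atom at $s$.

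Let $c^+=s$. If $c<b$, then $\int h_c\,d\nu=d_-(c)\le0$ and $\int h_b\,d\nu<0$. By~(b),
\[
d_-(a')\le\int h_{a'}\,d\nu<0,\qquad c<a'\le b,
\]
whichever such tail is substituted for $\sigma$. As in Lemma~\ref{Ltail}, it follows that $\sigma$ is extreme, and that the feet of the left tails do not exceed $s$.

Detach the innermost right and left tails, if there are any. A positive atom remains at each foot. If the feet coincide, this is seen by integrating $h_b$, which is negative at the common foot and has positive integral against both tails. The constraints inside a tail are preserved when it is multiplied by a positive number, and the other non-trivial constraints are strict. Since $\mu$ is a vertex, it therefore has at most three terms, counting tails and remaining atoms. No gap of its support contains an interval $[a^-,a^+]$, since then both $d_\pm(a)$ would be positive.

Apply the same argument to a right tail $\sigma$, with $b=a$. It has no left tails, and it has an atom at its foot. By induction on the number of atoms, $\sigma$ is a finite staircase. The same holds for left tails, so $\mu$ has the form~\eqref{elem}.

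It remains to split the middle atom as in the proof of Theorem~\ref{Tform}. There $h_{x_1}$ is replaced by $h_b$, and $h_{t+1}$ by $h_a$ with $a^-=t$.
\end{proof}

\end{document}
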